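\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Res}{Res}

\title{Uniformity of squarefree values of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $F$ be a polynomial in $m$ variables with integer coefficients. We call $F$
\emph{reduced} if it is nonzero and has no repeated factor of positive degree,
and \emph{primitive} if its coefficients have no common prime factor. Its
\emph{height} is the largest absolute value of a coefficient. For $k\ge1$ let
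$\delta(k)$ be the proportion of $x\in(\Z/k^2\Z)^m$ at which $F$ vanishes. A
reduced polynomial is expected to take squarefree values with density
$$c_F=\prod_p\bigl(1-\delta(p)\bigr).$$
One also expects this density to appear, with a power saving in the error term,
as soon as the variables run up to a small power of the height.

The second expectation is an old problem even for $F(n)=qn+a$. Hooley
\cite{hooley} proved that for coprime $a$ and $q$,
\begin{equation}\label{eq:hooley}
\sum_{\substack{n\le x\\ n\equiv a \ (q)}}\mu^2(n)
=\frac xq\prod_{p\nmid q}\Bigl(1-\frac1{p^2}\Bigr)
+O\bigl((x/q)^{1/2}+q^{1/2+\eps}\bigr).
\end{equation}
The last term confines this formula to $q<x^{2/3}$, and the problem is to
remove it.

Granville \cite{granville} showed that the $abc$ conjecture gives the density
$c_F$ for each fixed polynomial in one variable. His argument gives no rate of
convergence. We apply Vojta's higher dimensional form of the $abc$ conjecture
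(see \S\ref{vojta}) to fibered powers of the universal polynomial, and obtain a
square root saving, uniformly in the coefficients.

\begin{thm}[Main theorem]\label{main}
Assume Vojta's conjecture over $\Q$. Fix $m,d\ge1$ and $\eps>0$. Let $H\ge2$,
and let $F\in\Z[x_1,\dots,x_m]$ be primitive and reduced, of degree at most $d$
and height at most $H$. Then for every integer $N$ with $1\le N\le H$,
$$\#\bigl\{x\in\{1,\dots,N\}^m : F(x)\text{ is squarefree}\bigr\}
=c_FN^m+O\bigl(N^{m-1/2}H^{\eps}\bigr).$$
Moreover $c_F\gg(\log H)^{-d}$, unless the square of some prime divides every
value of $F$. The implied constants depend only on $m$, $d$ and $\eps$.
\end{thm}

The condition $N\le H$ is harmless, since $H$ may be increased. In the linear
case the theorem removes the last term of \eqref{eq:hooley}, at the cost of a
factor $x^\eps$, and it does so in short intervals as well.

\begin{cor}\label{ap}
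Assume Vojta's conjecture over $\Q$. For $x\ge0$, $1\le q\le y$ and $(a,q)=1$,
$$\sum_{\substack{x<n\le x+y\\ n\equiv a\ (q)}}\mu^2(n)
=\frac yq\prod_{p\nmid q}\Bigl(1-\frac1{p^2}\Bigr)
+O_\eps\bigl((y/q)^{1/2}(x+y)^{\eps}\bigr).$$
\end{cor}

These results are conditional. Proofs of Vojta's conjecture have recently been
announced: see \cite[\S1.4]{turcas} for the announcement by Alp\"oge, and
\cite{conductor} for a report of one by OpenAI, for the truncated inequality
used here. We have not checked those proofs, and we keep the conjecture as a
hypothesis.

\subsection{Overview}
Section \ref{correlation} contains the elementary lemma which turns an algebraic
relation among $k$-tuples into a uniform bound. In section \ref{forms} we extract
such a relation from Vojta's conjecture, and prove Theorem \ref{uniform} below.
This is the only place where the conjecture is applied. Sections \ref{one} and
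\ref{several} bound the number of values with a large square factor, first in one
variable and then in several. The main theorem is proved in section \ref{proof},
and section \ref{applications} treats progressions and least squarefree values.

\subsection{Earlier work}
Prachar \cite{prachar} showed that every reduced class modulo $q$ contains a
squarefree number $\ll q^{3/2+\eps}$. This was refined by Erd\H os \cite{erdos}.
The exponent was lowered to $13/9$ by Heath-Brown \cite{hb}, and to $36/25$ by
Nunes \cite{nunes} for squarefree $q$. For smooth squarefree moduli, Mangerel
\cite{mangerel} obtained an asymptotic formula up to $q\le x^{196/261-\eps}$.
For a fixed polynomial, our error term $N^{1/2+\eps}$ may be compared with
Heath-Brown's $N^{7/12+\eps}$ for $n^2+1$ \cite{hb2}. All of these results are
unconditional.

Poonen \cite{poonen} extended Granville's conditional theorem to several
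variables, with a density in which one variable is much larger than the others.
Over $\mathbb{F}_q[t]$, polynomials with large coefficients were treated
unconditionally by Carmon and Entin \cite{ce}.

The argument closest to ours is Granville's treatment of short intervals
\cite{granville}, where $abc$ is applied to a product of boundedly many
consecutive values. With his inequality for binary forms, the same argument works
in a progression. It gives Corollary \ref{ap} with the error $o(y/q)$ when
$y/q\ge(x+y)^\eps$, and hence the bound $q^{1+\eps}$ for the least squarefree
number. It gives no rate because the shifts must be fixed in advance. We make the
shifts, and the coefficients of the polynomial, into variables.

The passage from tuples to uniform bounds is the correlation method of Caporaso,
Harris and Mazur \cite{chm}, in the form given by Abramovich \cite{abr} for
arbitrary sets of points. Looper \cite{looper} has applied a truncated inequality
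of Vojta to tuples of points in order to obtain uniform bounds in dynamics.

\subsection{Vojta's conjecture}\label{vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\Q$, and
let $D\subset X$ be a divisor with simple normal crossings. Fix a projective model
over $\Z$. For $P\in X(\Q)\setminus D$, let $N^{(1)}(D,P)$ be the sum of $\log p$
over the primes at which $P$ reduces into $D$. The following is the case of
rational points over $\Q$ of \cite[Conjecture 2.3]{vojta}.

\medskip\noindent
{\bf Conjecture.} For every ample divisor $A$ and every $\eta>0$ there is a proper
closed subset $Z\subset X$, containing $D$, such that
$$h_{K_X+D}(P)\le N^{(1)}(D,P)+\eta\,h_A(P)+O(1)
\qquad\text{for all }P\in X(\Q)\setminus Z.$$
\medskip

For the projective line with three marked points this is the $abc$ conjecture.
Write $\rad(a)$ for the product of the primes dividing a nonzero integer $a$. The
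left column of the following table summarizes \cite{granville}, and the right
column is our plan.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}\hline\hline
One reduced polynomial $f$ & All reduced $f$ of degree at most $d$\\ \hline
The $abc$ conjecture & Vojta's conjecture\\ \hline
$|f(n)|/\rad f(n)\ll_{f,\eps}|n|^{1+\eps}$ & ?\\ \hline
Squarefree values have density $c_f$ & Theorem \ref{main}\\ \hline\hline
\end{tabular}
\end{center}
\medskip

\subsection{Which inequality can hold uniformly?}
Suppose that $f$ has height at most $H$ and that $|n|\le H$. The natural guess for
the missing entry is
$$|f(n)|/\rad f(n)\ll|n|H^{\eps}.$$
It fails in two ways. Put $H=4^j$. For $f(x)=x+4^j-1$ and $n=1$ the left side is
$H/2$, so some exceptional $n$ must be allowed. For $f(x)=x^2+4^j$ and $n=2^j\ell$
the left side is at least $H/2$, so there can be about $H^{1/2-\eps}$ exceptions.
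In the second example the trouble comes from a prime modulo which $f$ has a double
root. We therefore leave such primes out.

\begin{dfn}
Let $f\in\Z[x]$ be reduced and nonconstant, and put $\Delta(f)=\Res(f,f')$. For an
integer $n$ with $f(n)\ne0$, the \emph{excess} of $f$ at $n$ is
$$e_f(n)=\prod_{p\mid f(n),\ p\nmid\Delta(f)}p^{\,v_p(f(n))-1}.$$
\end{dfn}

\begin{thm}[Uniformity of the excess]\label{uniform}
Assume Vojta's conjecture over $\Q$. For every $d\ge1$ and $\eps>0$ there is a
number $C(d,\eps)$ with the following property. If $H\ge2$ and $f\in\Z[x]$ is
reduced, of degree $d$ and height at most $H$, then at most $C(d,\eps)$ integers
$n$ satisfy
$$|n|\le H,\qquad f(n)\ne0,\qquad e_f(n)>|n|H^{\eps}.$$
\end{thm}

\noindent
{\bf Remark.} The bound is independent of $f$, so it can be applied to all the
polynomials $f(n_0+ux)$ at once. This is the source of the power saving. Even for
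a single polynomial, our proof of Theorem \ref{main} needs the uniformity.

\section{Correlated sets of integers}\label{correlation}

We need the correlation lemma of \cite[Lemma 1.1]{chm} and \cite[Lemma 1]{abr} only
for a constant family of lines, where the proof is very short.

\begin{lem}\label{corr}
Let $B$ be an irreducible affine variety over $\Q$, and let
$Z\subset B\times\A^k$ be a proper closed subset. There are a dense open set
$B'\subset B$ and an integer $C$ such that, whenever $b\in B'(\Q)$ and
$\calN\subset\Q$ satisfy $\{b\}\times\calN^k\subset Z$, we have $\#\calN\le C$.
\end{lem}

\noindent{\bf Proof:}
Choose a nonzero $\Phi\in\Q[B][n_1,\dots,n_k]$ vanishing on $Z$, and let $C$ be its
degree in the $n_i$. Let $B'$ be the set where at least one coefficient of $\Phi$
does not vanish. For $b\in B'(\Q)$ the polynomial $\Phi(b,\cdot)$ is nonzero and has
degree at most $C$. By induction on $k$, such a polynomial cannot vanish on
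$\calN^k$ if $\#\calN>C$. \qed

\section{Logarithmic forms on fibered powers}\label{forms}

From now on we assume Vojta's conjecture over $\Q$.

\subsection{The inequality in affine coordinates}
For $P\in\Q^e$, let $\den(P)$ be the least common denominator of the coordinates,
and let $\Ht(P)$ be the multiplicative Weil height of the projective point $(1:P)$.
Thus $\Ht(P)\ge\den(P)$.

\begin{lem}\label{affine}
Let $U\subset\A^e$ be a smooth, geometrically irreducible closed subvariety over
$\Q$, of dimension $r\ge1$. Let $\omega_0,\dots,\omega_t$ be $r$-forms, each of the
shape $d\log u_1\wedge\dots\wedge d\log u_r$ with $u_i\in\Q[U]^\times$. Suppose that
$\omega_0\ne0$ and that $\omega_j=g_j\omega_0$ with $g_j\in\Q[U]$. Then for every
$\eta>0$ there are a proper closed subset $Z\subset U$ and a constant $c$ such that
$$\Ht\bigl(g_1(P),\dots,g_t(P)\bigr)\le c\,\rad(\den P)\,\Ht(P)^{\eta}
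\qquad\text{for all }P\in U(\Q)\setminus Z.$$
\end{lem}

\noindent{\bf Proof:}
Choose a smooth projective compactification $X$ of $U$ whose boundary $D$ has simple
normal crossings, and an ample divisor $A$ on $X$. The logarithmic differential of a
unit on $U$ has logarithmic poles along $D$, so the $\omega_j$ are global sections of
$K_X+D$. Away from the zeros of $\omega_0$ we therefore have
$$\log\Ht\bigl(g_1(P),\dots,g_t(P)\bigr)\le h_{K_X+D}(P)+O(1).$$
After finitely many primes are inverted, the isomorphism $U\simeq X\setminus D$
extends to the closure of $U$ in $\A^e_\Z$ and the chosen model of $X\setminus D$. At
any other prime, a point with integral coordinates does not reduce into $D$. Hence
$$N^{(1)}(D,P)\le\log\rad(\den P)+O(1).$$
Finally, on a dense open subset of $U$ the map to $X$ is given by polynomials in the
coordinates, so there $h_A(P)\ll\log\Ht(P)+1$. The conjecture, applied with a small
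enough multiple of $\eta$, gives the lemma. \qed

\subsection{The logarithmic derivative}
The next lemma is unconditional.

\begin{lem}\label{local}
Let $f\in\Z[x]$ be reduced and nonconstant, and let $n$ be an integer with
$nf(n)\ne0$. Put $z=nf'(n)/f(n)$, and let $\rho$ be the product of the primes which
divide $nf(n)$ but not $\Delta(f)$. Then $e_f(n)\,\rho$ divides $n\den(z)$.
\end{lem}

\noindent{\bf Proof:}
We need only consider primes $p\nmid\Delta(f)$. Put $a=v_p(f(n))$ and $b=v_p(n)$. If
$a=0$, then $e_f(n)\rho$ has valuation $\min(1,b)\le b$. If $a\ge1$, it has valuation
$a$. In that case $p\nmid f'(n)$, since $p\nmid\Delta(f)$, and so $n\den(z)$ has
valuation $b+\max(0,a-b)\ge a$. \qed

\subsection{Boundedness of the exceptional set}\mbox{}

\noindent{\bf Proof of Theorem \ref{uniform}:}
Fix $d$ and $\eps$. Identify a polynomial with its vector of coefficients. The
reduced polynomials of degree $d$ form the open set $\{\Delta\ne0\}$ of $\A^{d+1}$.
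Let $\calN(f,H)$ be the set of \emph{nonzero} integers satisfying the conditions of
the theorem. We show by noetherian induction that, for every closed subset $B$ of
$\{\Delta\ne0\}$ defined over $\Q$, the size of $\calN(f,H)$ is bounded over all
$H\ge2$ and all integral $f\in B$ of height at most $H$.

We may assume that $B$ is irreducible, and it is enough to find a bound on a dense
open subset of $B$. We may also assume that $B$ is geometrically irreducible, since
otherwise its rational points are not dense.

Choose coordinate functions $c_1,\dots,c_b$ of $\A^{d+1}$ which form a transcendence
basis of $\Q(B)$. Choose a polynomial $g$ on $\A^{d+1}$, with integer coefficients
and divisible over $\Z$ by $\Delta c_1\cdots c_b$, such that $B_0=B\cap\{g\ne0\}$ is
nonempty and smooth. There is a constant $C_0$ such that $|g(f)|\le H^{C_0}$ whenever
$f$ has height at most $H$ and $H\ge2$. Only now do we choose an integer $k$ with
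$$k\eps\ge C_0+2.$$

Let $U$ be the open subset of $B_0\times\A^k$ on which $\prod_i n_if(n_i)\ne0$. It
is the $k$-th fibered power of a family of punctured lines over $B_0$. We embed it as
a closed subvariety of affine space by
$$P=\Bigl(f,\ n_1,\dots,n_k,\ \frac1{g(f)\prod_i n_if(n_i)}\Bigr).$$
The functions $c_j$, $n_i$ and $f(n_i)$ are units on $U$. For
$I\subset\{1,\dots,k\}$ put
$$\omega_I=d\log c_1\wedge\dots\wedge d\log c_b\wedge d\log u_1\wedge\dots\wedge
d\log u_k,\qquad
u_i=\begin{cases}f(n_i)&i\in I,\\ n_i&i\notin I.\end{cases}$$
The form $\omega_\emptyset$ is nonzero. The first $b$ factors make up a form of top
degree on $B_0$, so the differentials of the coefficients of $f$ contribute nothing
to the remaining factors. Hence
$$\omega_I=\Bigl(\prod_{i\in I}z_i\Bigr)\omega_\emptyset,\qquad
z_i=\frac{n_if'(n_i)}{f(n_i)}.$$
The products $\prod_{i\in I}z_i$ are the coordinates of a Segre embedding, so their
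joint height is $\prod_i\Ht(z_i)$.

Suppose that the coefficients of $f$ and the $n_i$ are integers of absolute value at
most $H$. Then $\Ht(P)\le H^{C_1}$, where $C_1$ depends only on $d$, $g$ and $k$.
Apply Lemma \ref{affine} with $\eta=1/C_1$. This gives a proper closed subset
$Z\subset U$ and a constant $c$, both independent of $f$ and $H$. Let $\rho_i$ be the
number attached to $n_i$ in Lemma \ref{local}. Since $\Delta(f)$ divides $g(f)$, we
have $\rad(\den P)\le|g(f)|\prod_i\rho_i$. Thus for $P\notin Z$,
$$\prod_{i=1}^k\den(z_i)\le c\,H^{C_0+1}\prod_{i=1}^k\rho_i .$$
By Lemma \ref{local} it follows that
\begin{equation}\label{eq:product}
\prod_{i=1}^k\frac{e_f(n_i)}{|n_i|}\le c\,H^{C_0+1}\qquad(P\notin Z).
\end{equation}

If every $n_i$ lies in $\calN(f,H)$, the left side of \eqref{eq:product} exceeds
$H^{k\eps}\ge H^{C_0+2}$. So for $H>c$ and $f\in B_0$ we have
$\{f\}\times\calN(f,H)^k\subset Z$. Lemma \ref{corr}, applied to the closure of $Z$
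in $B_0\times\A^k$, now bounds $\#\calN(f,H)$ for $f$ in a dense open subset of $B$.
For $H\le c$ we have $\#\calN(f,H)\le2c$. This completes the induction. \qed

\section{Large square factors in one variable}\label{one}

For a nonzero integer $a$, let $s(a)$ be the product of the primes whose squares
divide $a$. The \emph{content} of a polynomial is the greatest common divisor of its
coefficients. We write $[N]=\{1,\dots,N\}$. From here on $H\ge2$, implied constants
depend only on $m$, $d$ and $\eps$, and $\eps$ may be rescaled at the end of a proof.
We use the divisor bound freely: a nonzero integer of size $H^{O(1)}$, with $\nu$
distinct prime factors, satisfies $(2d)^\nu\ll H^\eps$.

\begin{prp}\label{tail1}
Let $f\in\Z[x]$ be reduced, of degree at most $d$ and height at most $H$, with content
$\kappa$. For $1\le N\le H$ and $M>0$,
$$\#\bigl\{n\in[N] : f(n)\ne0,\ s(f(n))>M\,s(\kappa)\bigr\}
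\ll H^{\eps}\Bigl(1+\frac NM\Bigr).$$
\end{prp}

\noindent{\bf Proof:}
We may assume that $M\ge1$, and then that $f$ is nonconstant. Write $f=\kappa f_0$ and
put $Q=\kappa\Delta(f_0)$, so that $0<|Q|\le H^{O(1)}$. Let $u(n)$ be the product of the
primes dividing both $Q$ and $f_0(n)$. Let $w(n)$ be the product of the primes $p\nmid Q$
with $p^2\mid f_0(n)$. Then $s(f(n))$ divides $s(\kappa)u(n)w(n)$, so it suffices to
count the $n$ with $f_0(n)\neq0$ and $u(n)w(n)>M$.

Fix the value $u$ of $u(n)$, and the class of $n$ modulo $u$. Since $f_0$ is primitive,
it has at most $d$ roots modulo each prime. By the divisor bound there are $\ll H^\eps$
choices in all. Our class contains at most $1+N/u$ elements of $[N]$, and we must count
those with $w(n)>M/u$. Put
$$L=\frac{M}{uH^{\eps}}.$$
If $L<1$, then $1+N/u\le1+NH^\eps/M$, and there is nothing to prove.

If $L\ge1$, divide these elements into blocks of at most $L$ consecutive terms of the
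progression. This takes
$$\ll1+\frac N{uL}=1+\frac{NH^\eps}M$$
blocks. A block consists of integers $n=n_0+u\ell$, with $n_0\in[N]$ fixed and
$0\le\ell<\min(L,N)$. The polynomial $f_1(x)=f_0(n_0+ux)$ is reduced and has height at
most $H^A$, for a constant $A=A(d)\ge1$. The number $\Delta(f_1)$ is $\Delta(f_0)$ times
a power of $u$, so all its prime factors divide $Q$. Every $n$ that we count in the block
therefore satisfies
$$e_{f_1}(\ell)\ge w(n)>LH^\eps>\ell H^\eps .$$
By Theorem \ref{uniform}, with $H^A$ and $\eps/A$ in place of $H$ and $\eps$, each block
contains $O(1)$ such $n$. \qed

\section{Large square factors in several variables}\label{several}

We now fiber over all the variables but one. The content of the resulting polynomial in
one variable need not be small, and we control its square part by induction. In the two
lemmas below $m\ge2$ and $y=(y_1,\dots,y_{m-1})$.

\begin{lem}\label{spec}
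Let $F\in\Z[T,y]$ be reduced, of degree at most $d$.
\begin{enumerate}
\item For all but $O(1)$ integers $t$, the polynomial $F(t,y)\in\Z[y]$ is reduced.
\item For all but $O(N^{m-2})$ points $y\in[N]^{m-1}$, the polynomial $F(T,y)\in\Z[T]$
is reduced.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
For each variable $\xi$ occurring in $F$, put $R_\xi=\Res_\xi(F,\partial F/\partial\xi)$.
By Gauss's lemma this is a nonzero polynomial, and its degree is bounded. If a
specialization of $F$ has a repeated factor involving $\xi$, then $R_\xi$ specializes to
zero. So a specialization which is not reduced makes $F$ or one of the $R_\xi$ vanish
identically. A nonzero polynomial of bounded degree vanishes identically for only $O(1)$
values of $T$, and for only $O(N^{m-2})$ values of $y$ in $[N]^{m-1}$. \qed

\begin{lem}\label{content}
Let $F=\sum_iF_i(y)T^i$ be primitive and reduced, of degree at most $d$ and height at most
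$H$. Then some integer linear combination $G$ of the $F_i$ is primitive, reduced, and of
height $H^{O(1)}$.
\end{lem}

\noindent{\bf Proof:}
If $P_1,P_2\in\Z[y]$ are not proportional, their coefficient matrix has a nonzero
$2\times2$ minor $\lambda$. For any integer $t$, every prime factor of the content of
$P_1+tP_2$ divides $\lambda$.

We first note that any two nonzero polynomials $P_1,P_2$ of height $H^{O(1)}$ have an
integer combination of height $H^{O(1)}$ whose content is the greatest common divisor of
their contents. We may assume that this divisor is $1$. If $P_1$ and $P_2$ are
proportional, use B\'ezout's identity. Otherwise let $t$ be the product of the primes which
divide $\lambda$ but not the content of $P_1$. Modulo any prime dividing $\lambda$, exactly
one of $P_1$ and $tP_2$ vanishes, so $P_1+tP_2$ is primitive.

Applying this at most $d$ times, we find a primitive combination $P_1$ of the $F_i$, of
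height $H^{O(1)}$. By Lemma \ref{spec}, the combination $P_2=F(t_0,y)$ is reduced for some
integer $t_0=O(1)$. If $P_1$ and $P_2$ are proportional, take $G=P_1$. Otherwise, with
$\lambda$ as above, $P_1+j\lambda P_2$ is primitive for every integer $j$. The polynomial
$P_1+T\lambda P_2\in\Z[T,y]$ is reduced, since a repeated factor would be independent of
$T$, and would then be a repeated factor of $P_2$. By Lemma \ref{spec} again,
$G=P_1+j\lambda P_2$ is reduced for some $j=O(1)$. \qed

\begin{prp}\label{tail}
Let $m\ge1$, and let $F\in\Z[x_1,\dots,x_m]$ be primitive and reduced, of degree at most $d$
and height at most $H$. For $1\le M\le N\le H$,
$$\#\bigl\{x\in[N]^m : F(x)\ne0,\ s(F(x))>M\bigr\}\ll H^\eps\,\frac{N^m}M .$$
\end{prp}

\noindent{\bf Proof:}
For $m=1$ this is Proposition \ref{tail1}. For $m\ge2$ write $x=(T,y)$, and take $G$ from
Lemma \ref{content}. There are $O(N^{m-2})$ points $y\in[N]^{m-1}$ at which $G(y)=0$ or
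$F(T,y)$ is not reduced. They contribute $O(N^{m-1})$, which is acceptable.

For any other $y$, the polynomial $F(T,y)$ has height $H^{O(1)}$. Its content $\kappa$
divides every $F_i(y)$, and therefore divides $G(y)$. Thus $s(\kappa)\le s(G(y))$. The number
of values of $T$ to be counted is at most $N$, and by Proposition \ref{tail1} it is
$\ll H^\eps(1+Ns(\kappa)/M)$. Since $M\le N$, it is
$$\ll H^\eps\,\frac NM\,\min\bigl(M,s(G(y))\bigr).$$
We sum over the $y$ with $G(y)\ne0$, and apply the induction hypothesis to $G$:
$$\sum_y\min\bigl(M,s(G(y))\bigr)\le N^{m-1}+\int_1^M\#\{y: s(G(y))>t\}\,dt
\ll H^\eps N^{m-1}\log(2M).$$
The proposition follows. \qed

\medskip\noindent
{\bf Remark.} The bound is sharp apart from the factor $H^\eps$. For $F=x_1$ and
$2\le M\le\frac12N^{1/2}$, the multiples of $p^2$ with $M<p\le2M$ already give
$\gg N^m/(M\log M)$ points.

\section{The main theorem}\label{proof}

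\noindent{\bf Proof of Theorem \ref{main}:}
We may assume that $\eps<1/2$. Let $S_k(N)$ be the number of $x\in[N]^m$ with
$k^2\mid F(x)$. If $k^2\le N$, comparison with unions of full periods gives
\begin{equation}\label{eq:periods}
\delta(k)(N-k^2)^m\le S_k(N)\le\delta(k)(N+k^2)^m .
\end{equation}
We shall also use that $F$ has $O(N^{m-1})$ zeros in $[N]^m$.

We first deduce from Proposition \ref{tail} that, for every $K\ge1$,
\begin{equation}\label{eq:series}
\sum_{K<k\le2K}\mu^2(k)\,\delta(k)\ll\frac{(HK)^\eps}K .
\end{equation}
Put $N'=\lceil8K^2\rceil$. By \eqref{eq:periods}, the left side is at most
$$2^m(N')^{-m}\sum_{K<k\le 2K}\mu^2(k)S_k(N').$$
The zeros of $F$ contribute $O(K(N')^{m-1})$ to this last sum. Any other point contributes
only if $s(F(x))>K$, and then it contributes $\ll(HK)^\eps$, by the divisor bound. So
\eqref{eq:series} follows from Proposition \ref{tail}, with $\max(H,N')$ in place of $H$.
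In particular, since $\delta$ is multiplicative,
$$c_F=\sum_{k\ge1}\mu(k)\delta(k),$$
and the series converges absolutely.

Now put $M=N^{1/2}$. For $a\ne0$, the sum $\sum_{k^2\mid a}\mu(k)$ is $1$ if $a$ is
squarefree and $0$ otherwise. We apply this to $a=F(x)$ and keep only the terms with
$k\le M$. This changes the sum only if $s(F(x))>M$, and then by $\ll H^\eps$. By
Proposition \ref{tail} the total change is $\ll N^{m-1/2}H^{2\eps}$. Including the zeros of
$F$ in the truncated sum costs $O(MN^{m-1})$. Hence the number of squarefree values is
$$\sum_{k\le M}\mu(k)S_k(N)+O\bigl(N^{m-1/2}H^{2\eps}\bigr).$$
By \eqref{eq:periods}, the sum differs from $c_FN^m$ by
$$\ll N^{m-1}\sum_{k\le M}\mu^2(k)\,k^2\delta(k)+N^m\sum_{k>M}\mu^2(k)\,\delta(k).$$
By \eqref{eq:series}, applied to dyadic ranges, this is
$$\ll H^{2\eps}\bigl(N^{m-1}M+N^m/M\bigr)\ll N^{m-1/2}H^{2\eps}.$$
This proves the asymptotic formula.

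Suppose finally that no square of a prime divides every value of $F$. For $p\le2d$ we have
$1-\delta(p)\ge p^{-2m}$. For $p>2d$ we have $\delta(p)\le d/p<1/2$, because $F$ is
nonzero modulo $p$. By Mertens' theorem, the primes up to $\max(H,2d)$ contribute
$\gg(\log H)^{-d}$ to the product $c_F$. By \eqref{eq:series} we have
$\sum_{p>H}\delta(p)\ll1$, so the remaining primes contribute $\gg1$. \qed

\section{Progressions and least squarefree values}\label{applications}

\noindent{\bf Proof of Corollary \ref{ap}:}
Let $b$ be the largest integer not exceeding $x$ with $b\equiv a\pmod q$. The integers to
be tested are the values of $F(n)=qn+b$ for $n\in[N]$, where $N\ge1$ and $|N-y/q|\le1$.
This polynomial is primitive. We have $\delta(p)=p^{-2}$ for $p\nmid q$, and $\delta(p)=0$
for $p\mid q$. Now apply Theorem \ref{main} with $H=x+y+1$. \qed

\begin{cor}\label{least}
Assume Vojta's conjecture over $\Q$. Let $F$ be as in Theorem \ref{main}, and suppose that
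no square of a prime divides all its values. Then $F(x)$ is squarefree for some $x$ whose
coordinates are positive integers $\ll H^\eps$.
\end{cor}

\noindent{\bf Proof:}
We may assume that $\eps<1$ and, increasing $H$ by a bounded amount, that $H$ is large. Take
$N=\lfloor H^\eps\rfloor$, and apply Theorem \ref{main} with $\eps/4$ in place of $\eps$. The
main term is $\gg N^m(\log H)^{-d}$, while the error is $\ll N^mH^{-\eps/4}$. \qed

\medskip\noindent
{\bf Example:} Fix $d\ge1$ and $0<\theta<1/d$, and take $F(n)=A-n^d$ for a large integer $A$.
Since $F(0)-F(1)=1$, there is no local obstruction. The number of ways to write $A$ as the sum
of a squarefree number and $n^d$, with $1\le n\le A^\theta$, is therefore
$c_FA^\theta+O(A^{\theta/2+\eps})$, where $c_F\gg(\log A)^{-d}$. The corresponding problem over
$\mathbb{F}_q[t]$ is one of the applications in \cite{ce}.

\medskip\noindent
{\bf Open problem:} The error in Corollary \ref{ap} is expected to be
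$O((y/q)^{1/4}(x+y)^\eps)$. Any exponent below $1/2$ requires cancellation among the square
divisors $k^2$ with $k$ near $(y/q)^{1/2}$, and an upper bound such as Proposition \ref{tail}
does not supply it. Can the exponent be lowered, uniformly in $q$?

\begin{thebibliography}{99}

\bibitem{abr} D. Abramovich, \emph{Uniformity of stably integral points on elliptic curves},
Invent. Math. 127 (1997), 307--317.

\bibitem{chm} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points},
J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{ce} D. Carmon and A. Entin, \emph{On square-free values of large polynomials over the
rational function field}, Math. Proc. Cambridge Philos. Soc. 170 (2021), 247--263.

\bibitem{conductor} \emph{Counting elliptic curves over $\Q$ by conductor}, preprint,
arXiv:2612.24983 (2026).

\bibitem{erdos} P. Erd\H os, \emph{\"Uber die kleinste quadratfreie Zahl einer arithmetischen
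Reihe}, Monatsh. Math. 64 (1960), 314--316.

\bibitem{granville} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math.
Res. Notices 1998, no. 19, 991--1009.

\bibitem{hb} D. R. Heath-Brown, \emph{The least square-free number in an arithmetic
progression}, J. Reine Angew. Math. 332 (1982), 204--220.

\bibitem{hb2} D. R. Heath-Brown, \emph{Square-free values of $n^2+1$}, Acta Arith. 155 (2012),
1--13.

\bibitem{hooley} C. Hooley, \emph{A note on square-free numbers in arithmetic progressions},
Bull. London Math. Soc. 7 (1975), 133--138.

\bibitem{looper} N. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture},
Invent. Math. 225 (2021), 1--44.

\bibitem{mangerel} A. P. Mangerel, \emph{Squarefree integers in arithmetic progressions to
smooth moduli}, Forum Math. Sigma 9 (2021), e72.

\bibitem{nunes} R. M. Nunes, \emph{On the least squarefree number in an arithmetic
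progression}, Mathematika 63 (2017), 483--498.

\bibitem{poonen} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math.
J. 118 (2003), 353--373.

\bibitem{prachar} K. Prachar, \emph{\"Uber die kleinste quadratfreie Zahl einer arithmetischen
Reihe}, Monatsh. Math. 62 (1958), 173--176.

\bibitem{turcas} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang
conjecture}, preprint, arXiv:2612.13015 (2026).

\bibitem{vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices
1998, no. 21, 1103--1116.

\end{thebibliography}
\end{document}
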